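\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[The Fairness-Accuracy Frontier]{The Fairness-Accuracy Frontier:\\ A One-Dimensional Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liang, Lu, Mu, and Okumura show that the fairness-accuracy frontier equals the Pareto frontier when an algorithm's inputs are group-balanced, and runs on to the fairest feasible point when they are group-skewed. I give a short proof of this theorem. Index the lower boundary of the feasible set by the signed gap between the two group errors. Each group's error and the absolute gap are then convex functions of one variable, and the frontier corresponds to the interval spanned by the three optimal gaps. Both parts of the theorem follow from the order of these three numbers. The proof applies to every nonempty compact convex feasible set.
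\end{abstract}

\maketitle

\section{Introduction}

Suppose a lender's algorithm misclassifies 10\% of Red applicants and 30\% of Blue applicants. Any other algorithm with the same twenty-point gap is equally fair, and its error rates differ from these by a common amount. So the groups agree on which such algorithm is best. What remains open to dispute is one number: what should the gap be?

This paper uses that remark to reprove the main theorem of \citet{LLMO}, henceforth LLMO. They study the \emph{fairness-accuracy frontier}, the feasible pairs of group errors that cannot be improved without either hurting a group or widening the disparity. Their Theorem 1 says that it has one of two shapes. If each group is the better-off group under its own favorite algorithm (\emph{group-balance}), it is the ordinary Pareto frontier. If the same group is better off under both favorites (\emph{group-skew}), it continues along the boundary of the feasible set to the fairest point.

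The proof treats the choice of a gap as a decision by a committee of three: Red, Blue, and an egalitarian. By convexity, each member's loss falls up to a favorite gap and rises after it. The gaps that the committee cannot unanimously improve are those between the smallest and largest favorites. Under group-balance, the egalitarian's favorite lies between the other two and adds nothing. Under group-skew, it becomes an endpoint.

\subsection{Related Literature}

\subsubsection{The Fairness-Accuracy Frontier}
The model, the theorem, and its corollary are due to LLMO.\footnote{Result numbers and comparisons refer to the arXiv version. I have not seen the appendix of the journal version.} So is my first step, which discards any point that can be moved down along a line of slope one. From there, their proof (Appendix A.3) treats balance and skew separately. It rules out boundary arcs one at a time by small horizontal or vertical moves, and retains the arc leading to the fairest point by a supporting line of suitably bounded slope. It also makes separate provision for feasible sets that are line segments, and takes the shape of the Pareto frontier as known (their Observation 1).

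I replace all of these steps with one comparison and its mirror image. No supporting line is needed, and there is no local move whose feasibility must be checked at a vertex. Degenerate feasible sets need no separate treatment, and the shape of the Pareto frontier comes out of the same comparison.

Other descriptions of the frontier use linear functionals. \citet{LM} characterize its points by support functions and separating hyperplanes under a margin condition, and \citet{LMV} extend this to different losses for fairness and accuracy. \citet{FJU} index the frontier of a group-balanced regression model by a welfare weight.

\subsubsection{Single-Peaked Preferences}
The fact that single-peaked preferences on a line have an interval of efficient outcomes is a standard part of the theory of \citet{Black} and \citet{Moulin}. See \citet{Ward} and \citet{LP} for related results in multi-objective optimization. Slicing by disparity is also familiar. LLMO use sublevel sets of unfairness in their online appendix, and \citet[Proposition 4.6]{ZJCD} show that minimal risk is convex in the permitted disparity. My contribution is to slice by the \emph{signed} gap, which turns LLMO's theorem into a case of the interval principle. None of the cited results is used in the proof.

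\section{Framework}

\subsection{Setup and Notation}
An individual has covariates $X\in\mathcal X$, a type $Y\in\mathcal Y$, and a group $G\in\{r,b\}$. The sets $\mathcal X$ and $\mathcal Y$ are finite, and both groups have positive probability. The designer may randomize over a nonempty set $\mathcal A$ of maps $\mathcal X\to\{0,1\}$. Given a loss function $\ell:\{0,1\}\times\mathcal Y\to\mathbb R$, a randomization $a$ with resulting decision $D$ gives group $g$ the \emph{error}
\[
e_g(a)=\mathbb E[\ell(D,Y)\mid G=g].
\]
The \emph{feasible set} $\mathcal E_X$ collects all pairs $(e_r(a),e_b(a))$. Errors are linear in the randomization and $\mathcal A$ is finite, so $\mathcal E_X$ is the convex hull of finitely many points. I use only that it is nonempty, compact, and convex.

\subsection{The Two Frontiers}

\begin{definition}
Write $e>_{PD}e'$ if $e_r\le e_r'$, $e_b\le e_b'$, and $e\ne e'$. Write $e>_{FA}e'$ if, in addition, $|e_b-e_r|\le|e_b'-e_r'|$. The \emph{Pareto frontier} $\mathcal P_X$ and the \emph{fairness-accuracy frontier} $\mathcal F_X$ are the sets of feasible points that no feasible point dominates under $>_{PD}$ and $>_{FA}$, respectively.
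\end{definition}

Both relations are transitive.

\section{The Fairness-Accuracy Frontier}

\subsection{Three Optimal Gaps}
Call $e_b-e_r$ the \emph{gap} of $e$. Let $r_X$ minimize $e_r$ over $\mathcal E_X$, and let $b_X$ minimize $e_b$, with ties resolved in the other group's favor. Let $f_X$ minimize the absolute gap, with ties resolved in favor of lower errors. Denote the gaps of these points by $t_r$, $t_b$, and $t_f$. LLMO's classification of inputs then reads as follows.

\begin{definition}
$X$ is \emph{$r$-skewed} if $t_r>0$ and $t_b\ge0$, and \emph{$b$-skewed} if $t_b<0$ and $t_r\le0$. It is \emph{group-skewed} in either case, and \emph{group-balanced} if neither holds.
\end{definition}

\subsection{The Lower Boundary}
The feasible gaps form a compact interval $I$. For $t\in I$, define
\[
R(t)=\min\{e_r: e\in\mathcal E_X,\ e_b-e_r=t\},\qquad B(t)=R(t)+t,\qquad c(t)=\bigl(R(t),B(t)\bigr).
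\]
Thus $c(t)$ is the lowest feasible point with gap $t$.

\begin{lemma}\label{lem:curve}
$R$ and $B$ are convex, and $c$ is a continuous one-to-one map into the boundary of $\mathcal E_X$.
\end{lemma}

So for $s\le t$, the set $c([s,t])$ is a boundary arc with endpoints $c(s)$ and $c(t)$. It lies on the side of $\mathcal E_X$ that faces the direction $(-1,-1)$.

\subsection{Characterization of the Frontier}

\begin{theorem}[LLMO, Theorem 1]\label{thm:main}\phantom{m}
\begin{itemize}
\item[(a)] For group-balanced $X$, the frontiers coincide: $\mathcal F_X=\mathcal P_X$.
\item[(b)] For $g$-skewed $X$, the set $\mathcal F_X$ is the boundary arc of $\mathcal E_X$ that joins $g_X$ to $f_X$ and contains $\mathcal P_X$.\footnote{If $\mathcal P_X=\{g_X\}$, both ways around the boundary contain $\mathcal P_X$. The arc meant, here and in LLMO's proof, is the one on the lower side $c(I)$, which they call $\mathcal J_X$. If $g_X=f_X$, the arc is that single point.}
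\end{itemize}
\end{theorem}

The proof, in Appendix \ref{app:main}, obtains both parts from a description that holds for every $X$:
\begin{equation}\label{eq:main}
\mathcal P_X=c\bigl([t_b,\,t_r]\bigr),\qquad
\mathcal F_X=c\bigl([\min\{t_b,t_f\},\,\max\{t_r,t_f\}]\bigr).
\end{equation}
The idea is that a move to a larger gap is always better for Red than for Blue. Only Blue and the egalitarian need to be consulted, and some such move is acceptable to both exactly when the current gap is below both of their favorites.

\begin{example}
Let $\mathcal E_X$ be the triangle with vertices $(10,40)$, $(20,30)$, and $(50,40)$, in percent. Then $(t_r,t_b,t_f)=(30,10,0)$, so $X$ is $r$-skewed. The Pareto frontier is $c([10,30])$, the edge joining the first two vertices. The fairness-accuracy frontier is $c([0,30])$, which adds the segment from $(20,30)$ to $(35,35)$.
\end{example}

The economic content of the theorem is that only skew can justify making both groups worse off for the sake of fairness.

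\begin{corollary}[LLMO, Corollary 1]\label{cor:conflict}
Let $f_X\notin\{r_X,b_X\}$. The set $\mathcal F_X$ contains two points, one Pareto-dominating the other but with a larger absolute gap, exactly when $X$ is group-skewed.
\end{corollary}

\section{Extensions}

\subsection{Other feasible sets.}
The proofs apply verbatim to any nonempty compact convex subset of $\mathbb R^2$. They therefore cover LLMO's variants with group-dependent losses, capacity constraints, and input design, as well as feasible sets with curved boundaries.

\subsection{Other fairness measures.}
The argument needs points with the same gap to be equally fair. It does not address LLMO's extensions in which this fails, such as the use of a separate loss function for fairness.

\section{Conclusion}

Once each gap is implemented as accurately as possible, the designer is choosing a point on a line. The fairness-accuracy frontier is the stretch of that line spanned by three favorite points, and group-balance and group-skew describe the order in which those points appear.

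\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:curve}}
For $\lambda\in[0,1]$, the point $\lambda c(s)+(1-\lambda)c(t)$ is feasible and has gap $\lambda s+(1-\lambda)t$. Hence $R(\lambda s+(1-\lambda)t)\le\lambda R(s)+(1-\lambda)R(t)$, so $R$ and $B$ are convex.

The map $c$ is one-to-one because $c(t)$ has gap $t$. Its values are boundary points because $c(t)-(\varepsilon,\varepsilon)$ is infeasible for $\varepsilon>0$. For continuity, let $t_n\to t$. Every limit point of $c(t_n)$ is feasible with gap $t$, so $\liminf R(t_n)\ge R(t)$. By convexity, $R$ lies below its chords from $t$ to the endpoints of $I$, so $\limsup R(t_n)\le R(t)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}\phantom{m}

\emph{Step 1: Only the curve matters.}
Every other feasible point with gap $t$ equals $c(t)+(\varepsilon,\varepsilon)$ for some $\varepsilon>0$, so $c(t)$ dominates it in both orders. By transitivity, each frontier consists of the points $c(t)$ that no $c(s)$ dominates. For the same reason, $r_X=c(t_r)$, $b_X=c(t_b)$, and $f_X=c(t_f)$. Since $R(t)=B(t)-t$, the tie-breaking rule makes $t_b$ the largest minimizer of $B$. Also, $t_f$ is the unique minimizer of $|\cdot|$ on $I$.

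\smallskip
\emph{Step 2: Comparing two gaps.}
For $s>t$, the inequality $B(s)\le B(t)$ already implies $R(s)<R(t)$. Therefore
\begin{align*}
c(s)>_{PD}c(t)&\iff B(s)\le B(t),\\
c(s)>_{FA}c(t)&\iff B(s)\le B(t)\ \text{ and }\ |s|\le|t|.
\end{align*}
A convex function is nonincreasing up to its largest minimizer and strictly increasing from there on. Apply this to $B$ and to $|\cdot|$. Some $s>t$ satisfies the first line if and only if $t<t_b$ (take $s=t_b$). Some $s>t$ satisfies the second if and only if $t<\min\{t_b,t_f\}$ (take $s$ to be this minimum).

Exchanging the groups reverses the sign of every gap. So some $c(s)$ with $s<t$ Pareto-dominates $c(t)$ if and only if $t>t_r$, and some such $c(s)$ FA-dominates $c(t)$ if and only if $t>\max\{t_r,t_f\}$. Removing the dominated points leaves \eqref{eq:main}.

\smallskip
\emph{Step 3: Ordering the three gaps.}
Since $r_X\in\mathcal P_X$, we have $t_b\le t_r$. Thus $t_b>0$ would make $X$ $r$-skewed, and $t_r<0$ would make it $b$-skewed. If $X$ is group-balanced, then, $t_b\le0\le t_r$. So $t_f=0$ and the two intervals in \eqref{eq:main} coincide, which is (a).

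If $X$ is $r$-skewed, then $t_f\le|t_f|\le|t_b|=t_b\le t_r$. Hence $\mathcal F_X=c([t_f,t_r])$, which contains $\mathcal P_X$ and is the boundary arc from $f_X$ to $r_X$ by Lemma \ref{lem:curve}. Exchanging the groups gives the $b$-skewed case, and (b) follows. \qed

\subsection{Proof of Corollary \ref{cor:conflict}}
Under group-balance, $\mathcal F_X=\mathcal P_X$ contains no Pareto-ranked pair. If $X$ is $r$-skewed and $f_X\ne b_X$, then $t_f<t_b$ by Step 3. Both $b_X$ and $f_X$ lie in $\mathcal F_X$, Step 2 gives $b_X>_{PD}f_X$, and $|t_b|>|t_f|$ because $t_f$ is the unique minimizer of $|\cdot|$ on $I$. For $b$-skewed $X$, use $r_X$ in place of $b_X$. \qed

\end{document}
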